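\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{resnn}{Main Result}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\CT}{CT}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title{Regularized Pairings of Meromorphic Theta Lifts in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

For $D<0$, the sum $f_{k,D}$ of $Q(z,1)^{-k}$ over the positive definite binary forms $Q$ of discriminant $D$ is a modular form with poles at CM points. It is the meromorphic counterpart of a cusp form from \cite{Za}. Bringmann, Kane, and von Pippich \cite{BKP} regularized the Petersson product of two such forms and expressed it through higher Green's functions. Zemel \cite{Ze1} obtained $f_{k,D}$ from the theta lift of a Poincar\'e series in signature $(2,1)$, and used this to write its pairing with a meromorphic form as a sum of residues. He raised the question of what happens for Hilbert and Siegel modular forms.

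For an even lattice $L$ of signature $(2,n)$, a coset $\beta\in L^*/L$, and $r<0$, the analogue of $f_{k,D}$ is
\[f_{r,\beta}(Z)=\sum_{\lambda\in L+\beta,\ \lambda^2=2r}\frac{1}{(\lambda,Z_V)^k},\qquad k>n,\]
with poles along the divisors $\lambda^\perp$. That these forms are theta lifts is essentially known, by \cite{B} and \cite{Ze3}; see \cite{Mi} for vector-valued variants. Their orthogonality to cusp forms is proved in \cite{ADKS} for $n=2$ and in \cite{Ki} for general $n$. I know of no earlier evaluation with $n\geq2$ in which both forms have poles. The polar divisors now meet one another and reach the boundary, and the answer depends on the parity of $n$.

\begin{resnn}
For every even lattice of signature $(2,n)$ with $n\geq2$, every $k>n$, and all indices, the regularized pairing $\langle f_{r,\beta},f_{r',\beta'}\rangle^{reg}$ exists. Up to an explicit cusp term, which vanishes for $n\geq4$, it is an explicit weighted sum of volumes attached to the pairs of polar divisors $\lambda^\perp,\mu^\perp$.

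$(i)$ For even $n$, only divisors that meet contribute. The sum is finite, and the pairing lies in $\pi^n\mathbb{Q}$.

$(ii)$ For odd $n$, only divisors at positive distance contribute. The weight is a Gegenbauer function of the second kind.
\end{resnn}

The formula is Theorem \ref{main}. It includes the norms, as well as Hilbert modular surfaces and Siegel threefolds, and the rationality requires no condition on spaces of cusp forms. For the pairing of $f_{r,\beta}$ with a form having an \emph{arbitrary} polar divisor we prove less: a residue formula, whose boundary term we remove only under a hypothesis at the cusps.

\smallskip

There are 8 sections. Section \ref{Lifts} identifies the lifts, and Section \ref{Pair} defines the pairing and states the formula. Section \ref{Unf} reduces it to orbital integrals, which are evaluated in Sections \ref{Orb} and \ref{Deg}. Section \ref{Cusp} treats the cusps, Section \ref{Rat} proves the rationality, and Section \ref{Other} considers arbitrary poles.

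\section{The Lifts \label{Lifts}}

We fix $n\geq2$ and an integer $m\geq1$, and put
\[k=m+n,\qquad N=m+\tfrac n2.\]
Let $\Gamma$ be a neat subgroup of finite index in the discriminant kernel of $L$. Pairings for larger groups are obtained by dividing by the index. Let $\mathcal D$ be the Grassmannian of positive planes in $L_{\mathbb R}$, and let $\mathcal X=\Gamma\backslash\mathcal D$. Isotropic vectors $z,\zeta$ with $(z,\zeta)=1$ identify $\mathcal D$ with a tube domain over $K_{\mathbb R}=\{z,\zeta\}^\perp$. The point $Z=X+iY$ corresponds to $Z_V=Z+\zeta-\frac{Z^2}{2}z$, and $(Z_V,\overline{Z_V})=2Y^2$.

Lebesgue measures on quadratic spaces are normalized by orthonormal bases. Every Grassmannian carries the Hilbert--Schmidt metric on its tangent spaces $\mathrm{Hom}(v_+,v_-)$, which on $\mathcal D$ gives the measure $d\nu=dXdY/(Y^2)^n$. For $\lambda^2<0$ we write
\[\hat\lambda=\lambda/\sqrt{|\lambda^2|},\qquad x_\lambda=(\hat\lambda,Z_V)/\sqrt{Y^2}.\]
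Then $|x_\lambda|=\sinh d_\lambda$, where $d_\lambda$ is the distance to $\lambda^\perp$.

By Corollary 3.2 of \cite{Ze1}, the lift from \cite{Ze2} takes the harmonic Poincar\'e series of weight $1-N$ and index $(r,\beta)$ to
\[\Phi^L_{m,r,\beta}=\frac{m!}{(4\pi i)^m}\sum_\lambda\frac{(\lambda,\overline{Z_V})^m}{(Y^2)^m}B\bigg(N,-m;\frac1{1+|x_\lambda|^2}\bigg),\]
where $B$ is the incomplete beta function. Let $\Box$ be the holomorphic Laplacian of $K_{\mathbb C}$, and let $\mathcal R_l=(Y^2)^{n/2-1-l}\Box(Y^2)^{l+1-n/2}$ be the weight raising operator of \cite{Ze3}. For Poincar\'e series, the meromorphic lifts of \cite{Ze3} and \cite{B} are given by

\begin{prop}\label{lift}
$(i)$ For even $n$ we have
\[\mathcal R_{k-2}\cdots\mathcal R_{m+2}\mathcal R_m\Phi^L_{m,r,\beta}=\frac{(-1)^{n/2}(k-1)!(2|r|)^N}{(4\pi i)^m}f_{r,\beta}.\]
$(ii)$ For every $n$, the weight $k$ lift of the weakly holomorphic Poincar\'e series $F^L_{k,r,\beta}\big(\cdot,\frac{N+1}2\big)$ of \cite{Ze1} is $\frac{2(k-1)!}{(2\pi)^k\Gamma(N+1)}f_{r,\beta}$.
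\end{prop}

\begin{proof}
The functions $P=(w,Z_V)$ and $Q=(w',Z_V)$ satisfy $\Box P=-n(w,z)$ and $(\nabla P,\nabla Q)=(w,w')-(w,z)Q-(w',z)P$. For isotropic $w,w'$ and $a+b=1-\frac n2$ this gives $\Box(P^aQ^b)=2ab(w,w')P^{a-1}Q^{b-1}$. Put $p=(\hat\lambda,Z_V)$, regard $\overline Z$ as a constant, and take $w'=\overline{Z_V}/(2\bar p)$ and $w=\hat\lambda+w'$. These are isotropic, with $(w,w')=\frac12$, $Q=Y^2/\bar p$, and $P-Q=p$. Hence
\[\mathcal R_l(P^{-a}Q^{a-l})=-a\big(a+1-\tfrac n2\big)P^{-a-1}Q^{a-l-1}.\]
The summand of $\lambda$ is $(2|r|)^{m/2}\sum_j\frac{(m+1)_j}{j!(N+j)}P^{-N-j}Q^{N+j-m}$. The $\frac n2$ operators take this sum over $j$ to
\[(-1)^{n/2}\sum_j\frac{(k+j-1)!}{m!\,j!}P^{-k-j}Q^j=(-1)^{n/2}\frac{(k-1)!}{m!}p^{-k},\]
which gives $(i)$. Theorem 3.1 of \cite{Ze1}, continued in $s$, expresses the lift in $(ii)$ as the stated constant times
\[\sum_\lambda\frac{(\lambda,\overline{Z_V})^k}{(Y^2|\lambda_-^2|)^k}\,{}_2F_1\bigg(k,N+1;N+1;\frac{2|r|}{|\lambda_-^2|}\bigg).\]
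Here ${}_2F_1(k,c;c;\xi)=(1-\xi)^{-k}$ and $Y^2(|\lambda_-^2|-2|r|)=|(\lambda,Z_V)|^2$, so $(ii)$ follows.
\end{proof}

\section{The Regularized Pairing \label{Pair}}

Let $f^\varepsilon_{r,\beta}(Z)$ be the series for $f_{r,\beta}(Z)$ without the terms for which $\tanh(d_\lambda/2)<\varepsilon$, that is, for which
\[|x_\lambda|^2<u_\varepsilon:=4(\varepsilon^{-1}-\varepsilon)^{-2}.\]
For a primitive isotropic $\ell\in L$ put $h_\ell=\sqrt{Y^2}/|(\ell,Z_V)|$, and let $\mathcal X_R$ be the part of $\mathcal X$ where $h_\ell\leq R$ for all $\ell$. We define
\begin{equation}\label{def}
\langle f_{r,\beta},f_{r',\beta'}\rangle^{reg}=\CT_{\varepsilon\to0}\ \lim_{\delta\to0}\ \CT_{R\to\infty}\int_{\mathcal X_R}f^\varepsilon_{r,\beta}\overline{f^\delta_{r',\beta'}}(Y^2)^kd\nu.
\end{equation}
Here $\CT$ is the limit after subtracting a multiple of $\log R$, respectively a polynomial in $\varepsilon^{-1}$ and $\log\varepsilon$ without constant term. The proof will show that nothing needs to be subtracted unless $rr'$ is a rational square.

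For $n=1$ this is the regularization used in \cite{BKP} and \cite{Ze1}. Indeed, $\tanh(d_\lambda/2)$ is then $|\frac{z-w}{z-\bar w}|$, the terms that we retain in a small disc contribute $o(1)$, and $\CT\int_\varepsilon^1\xi^jd\xi$ is the constant term of $\int_0^1\xi^{j+s}d\xi$ at $s=0$.

\smallskip

A \emph{pair} is an element $(\lambda,\mu)\in(L+\beta)\times(L+\beta')$ with $\lambda^2=2r$ and $\mu^2=2r'$. We attach to it
\[t=-(\hat\lambda,\hat\mu),\qquad W=\{\lambda,\mu\}^\perp.\]
The values of $t$ lie in an arithmetic progression. The pair is \emph{elliptic} if $|t|<1$, \emph{hyperbolic} if $|t|>1$, and \emph{diagonal} if $\lambda$ and $\mu$ are proportional. In these cases $\vol(\lambda,\mu)$ is the volume of the Grassmannian of $W$ modulo the stabilizer $\Gamma_{\lambda,\mu}$, a point having volume 1. This Grassmannian is a real hyperbolic $(n-1)$-space for hyperbolic pairs, and is $\lambda^\perp\cap\mu^\perp$ in the other two cases.

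The remaining pairs are \emph{parabolic}: $t=\pm1$ and $t\hat\mu=\hat\lambda+c\ell$, with $c>0$ and $\ell\in L$ primitive, isotropic, and orthogonal to $\lambda$. In the tube domain with $z=\ell$, we denote by $\omega_\ell$ and $\omega_{\lambda,\ell}$ the covolumes of the lattices of translations in $\Gamma_\ell$ and $\Gamma_{\lambda,\ell}$. Finally, a pair is \emph{split} if $W$ modulo its radical is a hyperbolic plane over $\mathbb Q$. This happens only for hyperbolic pairs with $n=2$ and parabolic pairs with $n=3$. We can now state

\begin{thm}\label{main}
The pairing \eqref{def} exists, and
\[(4rr')^{k/2}\langle f_{r,\beta},f_{r',\beta'}\rangle^{reg}=\sum_{(\lambda,\mu)\bmod\Gamma}\vol(\lambda,\mu)\,\mathcal K(t)+E,\]
with the following terms.

$(i)$ For even $n$ the sum is over the finitely many elliptic and diagonal classes, with the respective weights
\begin{align*}
\mathcal K(t)&=\frac{(-1)^{n/2-1}\pi^2(n-2)!}{2^{k-2}(k-1)!\,(1-t^2)^{(n-1)/2}}\,\frac{d^m}{dt^m}\sum_{j=0}^{n/2-1}\binom{2j}{j}\frac{(1-t^2)^{-j-1/2}}{4^j(N+j)},\\
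\mathcal K(\pm1)&=(\pm1)^k\pi\sum_{j=0}^{n/2-1}\binom{n/2-1}{j}\binom{-1/2}{N+j}\frac1{N+j}.
\end{align*}

$(ii)$ For odd $n$ the sum is over the hyperbolic classes, it converges absolutely, and
\[\mathcal K(t)=\frac{(-1)^{k-1}\pi^{n/2+1}m!}{2^m(k-1)!\,N\,\Gamma(1-\frac n2)}\,t^{-k}\,{}_2F_1\Big(\frac k2,\frac{k+1}2;N+1;\frac1{t^2}\Big).\]

$(iii)$ For $n\geq4$ we have $E=0$. For $n=3$,
\[E=\frac{(-1)^{k-1}k\pi}{4^{k-2}(k-1)^2(k-2)^2}\sum_{\text{split classes}}\frac{t^k\omega_{\lambda,\ell}}{c^2}.\]
For $n=2$,
\[E=\frac{2\pi^2\sqrt{rr'}}{(k-1)^2}\sum_{\mathbb Q\ell\bmod\Gamma}\omega_\ell\sum_{(\bar\lambda,\bar\mu)\bmod\Gamma_\ell}(-\mathrm{sgn}\,t)^k\big(|t|-\sqrt{t^2-1}\big)^{k-1},\]
where $\mathbb Q\ell$ runs over the isotropic lines, and $(\bar\lambda,\bar\mu)$ over the images in $(\ell^\perp/\mathbb R\ell)^2$ of the pairs orthogonal to $\ell$.
\end{thm}

At $n=1$ the weight in $(ii)$ is a multiple of the Legendre function $Q_{k-1}$, as in \cite{BKP}. The last expression has the shape of the cusp term of \cite{HZ}.

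\section{Unfolding \label{Unf}}

The integrand in \eqref{def} is $(4rr')^{-k/2}$ times a sum of terms $x_\lambda^{-k}\bar x_\mu^{-k}$. Replacing $\mu$ by $-\mu$ multiplies a term by $(-1)^k$, so we may assume $t\geq0$ when evaluating a pair. For $x,y\in\mathbb C$ we put
\[u=|x|^2,\quad\rho=\sqrt{1+|x|^2},\quad\rho'=\sqrt{1+|y|^2},\quad T=t+\Re(x\bar y),\]
\[\Delta=\rho^2\rho'^2-T^2,\qquad\alpha=\tfrac{n-3}2.\]
The function $\Delta_+^\alpha$ is $\Delta^\alpha$ where $\Delta>0$, and 0 elsewhere. For real $x$ we have
\begin{equation}\label{sq}
\Delta=(\Re y-tx)^2+\rho^2\big((\Im y)^2+1-t^2\big).
\end{equation}
In particular $\Delta\geq1-t^2$ for $|t|<1$, and $\Delta=|x-y|^2+(\Im x\bar y)^2$ for $t=1$.

\begin{lem}\label{mass}
Let $\phi\geq0$ be a function on $\mathbb C^2$ that is invariant under simultaneous rotations. For a non-diagonal pair,
\[\int_{\Gamma_{\lambda,\mu}\backslash\mathcal D}\phi(x_\lambda,x_\mu)d\nu=M\int_{\mathbb C^2}\phi\,\Delta_+^\alpha\,d^2x\,d^2y,\]
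where the mass $M$ is, in the elliptic, hyperbolic, and parabolic cases,
\[\frac{\vol(\lambda,\mu)}{(1-t^2)^{(n-1)/2}},\qquad\frac{\pi^{(n-3)/2}\vol(\lambda,\mu)}{\Gamma(\frac{n-1}2)(t^2-1)^{(n-1)/2}},\qquad\frac{\kappa}{2\pi c^{n-1}}.\]
Here $\kappa$ is $\omega_{\lambda,\ell}$ times the volume of the Grassmannian of $W/\mathbb R\ell$ modulo $\Gamma_{\lambda,\ell}$. For a diagonal pair, the image of $d\nu$ under $u=|x_\lambda|^2$ is $\pi\vol(\lambda,\mu)(1+u)^{n/2-1}du$.
\end{lem}

\begin{proof}
Write $Z_V/\sqrt{Y^2}=e_1+ie_2$. The oriented orthonormal pairs $(e_1,e_2)$ form a circle bundle over $\mathcal D$. Its measure $d\theta\,d\nu$ is the quotient of the Lebesgue measure of $L_{\mathbb R}^2$ by $d(e_1^2/2)\,d(e_2^2/2)\,d(e_1,e_2)$.

For $|t|\neq1$, the components of the $e_i$ in $W^\perp$ are determined by $(x,y)$ and carry the measure $d^2x\,d^2y/|1-t^2|$. The components in $W$ have a prescribed Gram matrix, with a positive eigenvalue and with determinant $\Delta/(1-t^2)$. Outside a null set, they exist exactly when $\Delta>0$. Normalizing this matrix to $\mathrm{diag}(1,\pm1)$ by a linear substitution gives the factor $|\Delta/(1-t^2)|^\alpha$. The normalized components with the right orientation form a bundle over the Grassmannian of $W$, with fibre $S^1$ or $S^{n-2}$ respectively. Division by $2\pi$ yields the first two masses. The diagonal case is the same, with $\dim W=n+1$ and determinant $1+u$.

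For a parabolic pair take $z=\ell$ and $\zeta\perp\lambda$. Let $X'+iY'$ be the component of $Z$ orthogonal to $\lambda$, and put $w=(\hat\lambda,Z)$ and $h=\sqrt{Y^2}$. Then $x=w/h$, $y=x+c/h$, and $Y'^2=h^2+(\Im w)^2=\Delta h^4/c^2$. Modulo $\Gamma_{\lambda,\ell}$ the measure $dX'dY'$ has image $\kappa|Y'|^{n-2}d|Y'|$. So $d\nu$ has image $\kappa c^{1-n}\Delta^\alpha\,\xi\,d\xi\,d^2x$, with $\xi=y-x$. Averaging over rotations gives the third mass.
\end{proof}

For $n=2$ and $t>1$ we also need explicit coordinates. Taking $z,\zeta\in W$, we identify $\mathcal D$ with a product of two upper half-planes $\mathcal H$, so that $Z^2=z_1z_2$ and
\begin{equation}\label{coord}
x=\frac{z_1-z_2}{2\sqrt{v_1v_2}},\qquad y=\frac{e^\vartheta z_1-e^{-\vartheta}z_2}{2\sqrt{v_1v_2}},\qquad d\nu=\frac{d^2z_1d^2z_2}{4v_1^2v_2^2}.
\end{equation}
Here $v_j=\Im z_j$, $t=\cosh\vartheta$, and $SO^+(W)$ acts by dilations. We have $\Im x=\sinh\sigma$ and $\Im y=\sinh(\sigma+\vartheta)$, where $e^{2\sigma}=v_1/v_2$. Comparison with Lemma \ref{mass} shows that on rotation invariant functions
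\begin{equation}\label{slice}
\Delta_+^{-1/2}d^2x\,d^2y=\pi\,d\sigma\,d\Re x\,d\Re y.
\end{equation}

Call a pair \emph{exceptional} if it is split, or if it is parabolic and $n=2$. The other pairs are controlled by

\begin{lem}\label{bound}
$(i)$ We have $\int(\rho\rho')^{1/4-k}\Delta_+^\alpha\,d^2x\,d^2y\ll(1+|t|)^{-m-1/2}$ for the values of $t$ that occur. $(ii)$ The non-exceptional, non-diagonal classes with a given $t$ have total mass $O\big((1+|t|)^{1/4}\big)$.
\end{lem}

\begin{proof}
For $n\geq3$ we have $\Delta_+^\alpha\leq(\rho\rho')^{n-3}$, and $\Delta>0$ forces $\rho\rho'\geq|t|/2$. Since $d^2x$ has image $2\pi\rho\,d\rho$, this gives $(i)$. For $n=2$ and $|t|\leq1$ the integral is finite by \eqref{sq}. For $n=2$ and $t>1$, Equation \eqref{slice} bounds it by a multiple of $\int\big(\cosh\sigma\cosh(\sigma+\vartheta)\big)^{-m-3/4}d\sigma\ll t^{-m-3/4}\log2t$.

For $(ii)$, each $t\neq\pm1$ has finitely many classes, of finite volume unless they are split. The parabolic pairs fall into finitely many families indexed by $(\lambda,\ell)$, in each of which $c$ runs over an arithmetic progression, and $\sum c^{1-n}$ converges for $n\geq3$.

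It remains to consider large $|t|$, and we may fix $\lambda$. A fixed multiple of the projection of $\mu$ to $\lambda^\perp$ lies in $\Lambda=L\cap\lambda^\perp$ and has norm $a\asymp t^2$. By Siegel's theorem \cite{Si}, the sum of the volumes attached to the classes of vectors of norm $a$, averaged with positive weights over the genus of $\Lambda$, is a constant times $a^{(n-1)/2}$ times the product of the local densities. Split binary complements are the only exception. In rank at least 3 this product is $O(a^\theta)$ for every $\theta>0$; in rank 3 one uses $L(1,\chi)\ll\log a$. The bound follows.
\end{proof}

Thus, for fixed $\varepsilon$ and $\delta$, the sum over the non-exceptional pairs is absolutely integrable over $\mathcal X$ and may be unfolded. A non-diagonal class contributes $M$ times
\[I_{\varepsilon,\delta}(t)=\int_{|x|^2\geq u_\varepsilon,\ |y|^2\geq u_\delta}x^{-k}\bar y^{-k}\Delta_+^\alpha\,d^2x\,d^2y.\]

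\section{The Orbital Integrals \label{Orb}}

The evaluation rests on a first order differential equation for the principal value $J(x,t)=\pv\int\bar y^{-k}\Delta_+^\alpha\,d^2y$. In the next lemma $n$ may be any real number with $1<n<k+1$.

\begin{lem}\label{inner}
Put $c_0=\pi/\big(2^{k-1}(k-1)!(n-1)\big)$. As distributions in $t$,
\[J(x,t)=-c_0\,\bar x^{-k}\rho^{n-2}\int_0^u\frac{w^{k-1}}{(1+w)^{n/2}}\,\partial_t^k(1+w-t^2)_+^{(n-1)/2}dw.\]
In particular $J(x,t)=0$ for $u<t^2-1$.
\end{lem}

\begin{proof}
Differentiation gives $\rho^2\partial_x\Delta+T\partial_y\Delta=\bar x\Delta$ and $\partial_yT=\bar x/2$. Hence, for large $n$,
\begin{equation}\label{pde}
\rho^n\partial_x\big(\rho^{2-n}\Delta_+^\alpha\big)=-\partial_y\big(T\Delta_+^\alpha\big).
\end{equation}
Integrate against a test function of $t$. The substitution $T=\rho\rho'\xi$ shows that both sides become smooth in $(x,y)$ and holomorphic in $\Re n>1$, so \eqref{pde} holds in that range.

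Multiply by $\bar y^{-k}$ and apply Stokes' Theorem in $y$. For bounded $x$ and $t$ we have $\Delta\asymp|y|^2$ at infinity, so the boundary term there is $O(|y|^{n-1-k})$ and tends to 0. The small circle around 0 gives $\pi$ times the Taylor coefficient of $\bar y^{k-1}$ in $T\Delta_+^\alpha=-\partial_t\Delta_+^{\alpha+1}/(n-1)$. To find this coefficient we may put $\rho'=1$ and $T=t+x\bar y/2$. Therefore
\[\partial_x(\rho^{2-n}J)=-c_0\,x^{k-1}\rho^{-n}\partial_t^k(\rho^2-t^2)_+^{(n-1)/2}.\]
The function $\bar x^k\rho^{2-n}J$ is rotation invariant and vanishes at $x=0$, so integration in $u$ gives the formula.
\end{proof}

If $t$ is bounded, $|y|\leq1$, and $|x|$ is large, then $\Delta\asymp|x|^2$ and all the $y$-derivatives of $\Delta$ are $O(|x|^2)$. The inner integral over $u_\delta\leq|y|^2\leq1$ is then $O(|x|^{n-3})$, uniformly in $\delta$. We may thus let $\delta\to0$ under the integral over $x$. This holds pointwise for $|t|\leq1$, also with the logarithmic factors appearing later, and against test functions of $t$ in general.

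We set
\[b(u)=\int_u^\infty w^{-k}(1+w)^{n/2-1}dw=B\Big(N,1-k;\frac1{1+u}\Big).\]
For even $n$ this is the finite sum
\begin{equation}\label{beven}
b(u)=\sum_{j=0}^{n/2-1}\binom{n/2-1}j\frac{u^{-N-j}}{N+j}.
\end{equation}

\begin{prop}\label{orb}
For $|t|\neq1$ the limit $I(t)=\lim_{\varepsilon\to0}\lim_{\delta\to0}I_{\varepsilon,\delta}(t)$ exists.

$(i)$ For $|t|<1$ it is 0 if $n$ is odd, and $(1-t^2)^{(n-1)/2}\mathcal K(t)$ if $n$ is even.

$(ii)$ For $t>t_0>1$ we have $I_{\varepsilon,\delta}(t)=I(t)$ once $\varepsilon$ and $\delta$ are small in terms of $t_0$, and
\[I(t)=\frac{(-1)^{k-1}\pi^{5/2}\Gamma(\frac{n-1}2)\,m!}{2^m(k-1)!\,N\,\Gamma(1-\frac n2)}\,t^{-m-1}{}_2F_1\Big(\frac{m+1}2,\frac{m+2}2;N+1;\frac1{t^2}\Big).\]
This vanishes for even $n$.
\end{prop}

\begin{proof}
Let $t>t_0$, and choose $u_0>0$ with $1+2u_0<t_0$. If $|x|^2$ and $|y|^2$ are both at most $u_0$ then $\Delta<0$. So for $|x|^2\leq u_0$ and $u_\delta\leq u_0$ the inner integral is $J(x,t)$, which is 0. Hence $I_{\varepsilon,\delta}(t)$ is independent of small $\varepsilon$, and by symmetry of small $\delta$. It is continuous in $t$, by dominated convergence (using \eqref{slice} if $n=2$), so we may compute it as a distribution.

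In both ranges of $t$, Lemma \ref{inner} and Fubini's Theorem give
\begin{equation}\label{I}
I(t)=-\pi c_0\int_0^\infty\frac{b(u)u^{k-1}}{(1+u)^{n/2}}\,\partial_t^k(1+u-t^2)_+^{(n-1)/2}du.
\end{equation}
The integrand is bounded at 0 and is $O(u^{-(m+3)/2})$ at infinity. Write $a=1+u$.

Let $|t|<1$. For odd $n$ we are differentiating a polynomial of degree $n-1<k$, so $I(t)=0$. For even $n$, a comparison of Taylor coefficients shows that
\[\partial_t^n(a-t^2)^{(n-1)/2}=(-1)^{n/2}\big((n-1)!!\big)^2a^{n/2}(a-t^2)^{-(n+1)/2}.\]
Insert this and \eqref{beven} into \eqref{I}, and use
\[\int_0^\infty\frac{u^{n/2-1-j}du}{(u+1-t^2)^{(n+1)/2}}=\frac{(\frac n2-1-j)!\,\Gamma(j+\frac12)}{\Gamma(\frac{n+1}2)}(1-t^2)^{-j-1/2}.\]
Collecting the constants gives $(i)$.

For $t>t_0$ only $a\geq t_0^2$ matters. There the hypergeometric expansion of the incomplete beta function,
\[\frac{b(u)u^{k-1}}{a^{n/2}}=\frac1N\sum_{j\geq0}\frac{(1-\frac n2)_j}{(N+1)_j}a^{-j-1},\]
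converges geometrically. Moreover,
\[\int_1^\infty\frac{\partial_t^k(a-t^2)_+^{(n-1)/2}}{a^{j+1}}da=\frac{(-1)^k2^{n-2j}\sqrt\pi\,\Gamma(\frac{n+1}2)\Gamma(m+2j+1)}{\Gamma(j+1)\Gamma(j+1-\frac n2)\,t^{m+1+2j}}.\]
For complex $j$ with large real part this follows from the beta integral and the duplication formula, and both sides are holomorphic for $\Re j>-\frac{m+1}2$. Since $(1-\frac n2)_j/\Gamma(j+1-\frac n2)=1/\Gamma(1-\frac n2)$, summation over $j$ gives $(ii)$.
\end{proof}

\section{Degenerate Pairs \label{Deg}}

For $\delta\leq\varepsilon$, a diagonal class contributes $\pi t^k\vol(\lambda,\mu)b(u_\varepsilon)$. The odd case of the next lemma uses the symmetry argument of Proposition 7.3 of \cite{Ze1}.

\begin{lem}\label{diag}
The constant term of $\pi b(u_\varepsilon)$ is $\mathcal K(1)$ for even $n$, and 0 for odd $n$.
\end{lem}

\begin{proof}
For an integer $a>0$ the constant term of $u_\varepsilon^{-a}$ is $\binom{-1/2}a$, so \eqref{beven} settles the even case. In general $b(u_\varepsilon)$ is a multiple of
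\[\int_\varepsilon^1(\xi^{-1}-\xi)^{2k-n-1}(\xi^{-1}+\xi)^{n-1}\frac{d\xi}\xi.\]
For odd $n$ the Laurent polynomial here is invariant under $\xi\mapsto\xi^{-1}$. The integral is then a combination of $\log\varepsilon$ and the functions $\varepsilon^{-j}-\varepsilon^j$.
\end{proof}

For parabolic pairs we put $t=1$. We write $[\phi]$ for the result of inserting a factor $\phi(x,y)$ into $I_{\varepsilon,\delta}(1)$ and applying $\CT_\varepsilon\lim_\delta$.

\begin{lem}\label{par}
$(i)$ We have $[1]=0$ for every $n$.

$(ii)$ For $n=2$ we have $\big[\log|x-y|\big]=(-1)^k\pi^3/(k-1)^2$.

$(iii)$ For $n=3$ we have $[\log\Delta]=(-1)^{k-1}2^{5-2k}k\pi^2/\big((k-1)^2(k-2)^2\big)$.
\end{lem}

\begin{proof}
For odd $n$, the function $\Delta^\alpha$ is a polynomial of degree $n-3<k$ in $y$ and $\bar y$. Integration over $\arg y$ then gives $I_{\varepsilon,\delta}(1)=0$.

For even $n$ consider, for $0<\Re s<k$, the distribution on the circle
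\[S_s(\psi)=\pv\int_{\mathbb C}(1+\bar\xi)^{-k}|\xi|^{s-2}\psi(\varphi)\,d^2\xi,\qquad\varphi=\arg\xi.\]
Integration over $|\xi|$ shows that on $(-\pi,\pi)$ it is the function $\frac{\Gamma(s)\Gamma(k-s)}{\Gamma(k)}e^{is\varphi}$. It therefore differs from this function by a finite combination of the derivatives $\psi^{(j)}(\pi)$, with coefficients holomorphic in $s$. The substitution $y=x(1+\xi)$ gives
\[x^{-k}J(x,1)=u^{(n-1)/2-k}S_{n-1}(\psi_u),\qquad\psi_u=(1+u\sin^2\varphi)^\alpha.\]
As $\psi_u$ has period $\pi$, its integral against $e^{i(n-1)\varphi}$ vanishes. Its derivatives at $\pi$ are polynomials in $u$. Hence $x^{-k}J$ is a finite combination of odd powers of $\sqrt u$. Since $\sqrt{u_\varepsilon}$ is odd in $\varepsilon$, such powers contribute no constant term, even when multiplied by $\log u$. This gives $(i)$.

In $(ii)$ we have $\log|x-y|=\frac12\log u+\log|\xi|$, and the factor $\log|\xi|$ differentiates $S_s$ at $s=1$. Up to terms of the kind just discarded, $x^{-k}$ times the inner integral is
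\[\frac{u^{1/2-k}}{k-1}\int_{-\pi}^\pi\frac{i\varphi e^{i\varphi}d\varphi}{\sqrt{1+u\sin^2\varphi}}=-\frac{2\pi}{k-1}u^{-k}\arctan\sqrt u.\]
Integration by parts shows that $\int_{u_\varepsilon}^\infty u^{-k}\arctan\sqrt u\,du$ is $\frac{(-1)^{k-1}\pi}{2(k-1)}$ plus an odd function of $\varepsilon$. As $d^2x$ has image $\pi\,du$, we get $(ii)$.

For $(iii)$, differentiate Lemma \ref{inner} with respect to $n$ at $n=3$, for $|t|<1$, and let $t\to1$. We have
\[\frac{u^{k-1}}{\rho^2}\partial_t^k\Big((\rho^2-t^2)\log(\rho^2-t^2)\Big)\Big|_{t=1}=2(k-3)!\,\frac d{d\rho}\frac{(1+\rho)^k+(1-\rho)^k}\rho,\]
and the left side stays bounded near $u=0$ as $t\to1^-$. Hence
\[x^{-k}\,\pv\int\frac{\log\Delta}{\bar y^k}d^2y=-\frac{2^{2-k}\pi}{(k-1)(k-2)}\cdot\frac{(1+\rho)^k+(1-\rho)^k-2^k\rho}{u^k}.\]
The term $2^k\rho$ contributes nothing, by Lemma \ref{diag}. The integral of the rest of the last fraction over $u\geq u_\varepsilon$ is
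\[2\sum_\pm\Big(\frac{w_\pm^{k-2}}{k-2}+\frac{w_\pm^{k-1}}{k-1}\Big),\qquad w_\pm=\frac{\varepsilon^{\pm2}-1}2.\]
Its constant term is $(-1)^k2^{3-k}k/\big((k-1)(k-2)\big)$, and $(iii)$ follows.
\end{proof}

\section{The Cusp Terms \label{Cusp}}

The exceptional pairs have infinite mass, so for them the truncation matters. The calculation for $n=2$ follows the pattern of the hyperbolic and parabolic terms in the Eichler--Selberg trace formula.

\begin{prop}\label{cusp}
The exceptional pairs contribute $(4rr')^{-k/2}E$ to \eqref{def}.
\end{prop}

\begin{proof}
If $(\ell,\lambda)\neq0$ then $|(\ell,\lambda)|\geq1$, and the Cauchy--Schwarz inequality for the majorant gives $h_\ell\ll\rho$. The same applies to $\mu$. So the conditions $h_\ell\leq R$ with $\ell\notin W$ matter only where $\rho\rho'\gg R$.

We impose only the conditions with $\ell\in W$. The three cases below show that the resulting mass over $(x,y)$, summed over the exceptional classes with a given $t$, is $O(\log R+\Omega)$. Here $\Omega=\log(2t\rho\rho')$, to which we add $|\log|x-y||$ if $t=1$. Where $\rho\rho'\gg R$ this bound is $O(\Omega)$. By Lemma \ref{bound}$(i)$, Equation \eqref{sq}, and dominated convergence, dropping the other conditions thus changes the integral by $o(1)$.

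\smallskip

\emph{Split pairs, $n=2$.} The space $W$ contains two isotropic lines, with primitive generators $\ell,\ell'$ such that $1\leq(\ell,\ell')\ll t^2$. Given a cusp $\ell$ and $t$, there are $O(1)$ classes $(\bar\lambda,\bar\mu)$. The pairs above one of them form a torsor under $\mathbb Z^2$, on which a translation acts through its products with $\bar\lambda$ and $\bar\mu$. They therefore form $2\sqrt{rr'}\,\omega_\ell\sqrt{t^2-1}$ classes.

In the coordinates \eqref{coord} with $z=\ell$, the conditions $h_\ell,h_{\ell'}\leq R$ cut from each dilation orbit, for $R\geq2$, a segment of length
\begin{equation}\label{len}
\log\frac{(\ell,\ell')R^2}2+\log\frac{|z_1|}{v_1}+\log\frac{|z_2|}{v_2}.
\end{equation}
Together with the count of classes, this gives the bound used above.

Fix $z_1$, and put $w=z_1$ and $w'=e^{2\vartheta}z_1$. The cut-offs remove two disjoint hyperbolic discs around $w$ and $w'$ from the $z_2$-plane. The integrand has mean zero on small hyperbolic circles around these points, so the integral over $z_2$ is a principal value. We claim that
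\[\pv\int_{\mathcal H}\frac{v_2^{k-2}\,d^2z_2}{(z_2-w)^k(\bar z_2-\bar w')^k}=-\frac{4\pi}{(k-1)(2i)^k(w-\bar w')^k}.\]
Indeed, the integrand is a combination of terms $(z_2-w)^{-a}(\bar z_2-\bar w')^{-a'}$ with $a,a'\geq2$. By Stokes' Theorem their principal values over $\mathbb C$ vanish. The integral is thus minus the one over the lower half-plane, which the reproducing formula for the Bergman kernel of weight $k$ evaluates as claimed.

Writing $z_1=v_1(\xi+i)$, we are left, modulo dilations, with the measure
\[\frac{(-1)^{k-1}\pi}{k-1}(\cosh\vartheta+i\xi\sinh\vartheta)^{-k}d\xi.\]
Its total integral is 0, so the first term of \eqref{len} disappears. For the second, integration by parts and the residue theorem give
\[\int_{\mathbb R}\frac{\frac12\log(1+\xi^2)\,d\xi}{(\cosh\vartheta+i\xi\sinh\vartheta)^k}=-\frac{\pi e^{(1-k)|\vartheta|}}{(k-1)\sinh|\vartheta|}.\]
The third term gives the same value, by interchanging $z_1$ and $z_2$. Each class therefore contributes $(-1)^k2\pi^2e^{(1-k)|\vartheta|}/\big((k-1)^2\sinh|\vartheta|\big)$. Assigning half of this to each of its two cusps, we obtain the terms of $E$ with $|t|>1$.

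\smallskip

\emph{Parabolic pairs, $n=2$.} The only isotropic line in $W$ is $\mathbb R\ell$, and $h_\ell=c/|x-y|$. For fixed $(\lambda,\ell)$, the number $c$ runs over a progression of difference $1/\sqrt{2|r'|}$. The truncated mass of this family is
\[\frac{\omega_{\lambda,\ell}}{2\pi}\sum_{c\leq R|x-y|}\frac1c=\frac{\omega_{\lambda,\ell}\sqrt{2|r'|}}{2\pi}\big(\log R+\log|x-y|+C+o(1)\big),\]
with a constant $C$ and an error that is $O(\Omega)$ uniformly in $R$. By Lemma \ref{par}, the family contributes $(-1)^k\pi^2\omega_{\lambda,\ell}\sqrt{2|r'|}/\big(2(k-1)^2\big)$. Above $\bar\lambda$ there are $\sqrt{2|r|}\,\omega_\ell/\omega_{\lambda,\ell}$ classes of $\lambda$, and $\ell$ has two signs. This gives the terms of $E$ with $|t|=1$.

\smallskip

\emph{Split pairs, $n=3$.} The isotropic vectors of $W\cap L$ fill two planes, with bases $\ell,\ell_1$ and $\ell,\ell_2$. Take $z=\ell$, and choose signs so that $\tau_j=(\ell_j,Z_V)\in\mathcal H$. With $\eta=h_\ell/R=c/(R|x-y|)$, the conditions say that neither lattice $\mathbb Z+\mathbb Z\tau_j$ has a non-zero vector shorter than $\eta$.

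Let $P_\eta(v)$ be the measure of the set of $\Re\tau\in[0,1]$ satisfying this condition when $\Im\tau=\eta^2v$. It vanishes if $\eta>1$, and by Minkowski's bound also if $v<\frac12$. For $\eta\leq1$ we have $1-P_\eta(v)\leq2/v$, since at most $1/(\eta v)$ positive multiples of $\tau$ matter and each excludes a set of measure at most $2\eta$. Finally, $P_\eta(v)$ converges as $\eta\to0$. Indeed, the condition says that the $SL_2(\mathbb Z)$-orbit of $\tau$ has height at most $v$, and long closed horocycles equidistribute \cite{Sa}.

By the proof of Lemma \ref{mass}, the truncated mass of the class is
\[\frac{\omega_{\lambda,\ell}}{2\pi c^2}\int_0^\infty P_\eta(v)P_\eta(p/v)\frac{dv}v,\qquad p=\frac{\Im\tau_1\Im\tau_2}{\eta^4}=C_{\lambda,\ell}\frac{\Delta R^4}{c^2}.\]
Splitting the integral at $v=\sqrt p$ shows that it is $\log p+C+o(1)$ as $R\to\infty$. It is also $4\log R+O(\Omega+|\log c|)$, uniformly in $R$, so we may pass to the limit under the sum and the integral. As $I_{\varepsilon,\delta}(1)=0$, only $\log\Delta$ survives. Part $(iii)$ of Lemma \ref{par} now gives $E$.
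\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The exceptional pairs give $E$, by Proposition \ref{cusp}. The others unfold, by Lemma \ref{bound}. The values $|t|>1$ stay away from 1, so by Proposition \ref{orb} the hyperbolic terms are all independent of $\varepsilon$ and $\delta$ once these are small. They vanish for even $n$. For odd $n$, Lemma \ref{mass} and Euler's transformation of ${}_2F_1$ turn them into $\vol(\lambda,\mu)\mathcal K(t)$. The elliptic and diagonal terms are given by Proposition \ref{orb} and Lemma \ref{diag}. The remaining parabolic pairs have finite total mass and contribute 0, by Lemma \ref{par}.
\end{proof}

\section{Rationality \label{Rat}}

The arithmetic part of the Main Result is

\begin{cor}
For even $n$ we have $\langle f_{r,\beta},f_{r',\beta'}\rangle^{reg}\in\pi^n\mathbb Q$.
\end{cor}

\begin{proof}
The compact dual of the Grassmannian of signature $(2,d)$ has volume $2(2\pi)^d/d!$ and non-zero Euler characteristic. By the Gauss--Bonnet formula for arithmetic groups \cite{Ha}, its arithmetic quotients have volumes in $\pi^d\mathbb Q$. For an elliptic pair, $d=n-2$ and $\mathcal K(t)\in\pi^2t^m\mathbb Q(t^2)$. Here $t\sqrt{rr'}\in\mathbb Q$ and $k\equiv m\pmod 2$. For a diagonal pair, $d=n-1$, $\mathcal K(t)\in\pi\mathbb Q$, and $rr'$ is a square.

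It remains to treat $E$ for $n=2$. Put $F=\mathbb Q(\sqrt{\det L})$. The number $(4rr')^{-k/2}E$ is $\frac{\pi^2}{(k-1)^2}$ times a sum of terms $\pm\omega_\ell\eta$, where
\[\omega_\ell\in\sqrt{\det L}\,\mathbb Q,\qquad\eta=\bigg(\frac{|(\lambda,\mu)|-\sqrt{(\lambda,\mu)^2-4rr'}}{4rr'}\bigg)^{k-1}\in F.\]
If $F=\mathbb Q$ the sum is finite. Otherwise it consists of finitely many families, in which $\bar\lambda$ is fixed and $\bar\mu$ runs over the orbit of a unit. Up to sign, the numbers $\eta$ in a family add up to $\sum_{j\in\mathbb Z}\min(\eta\gamma^j,\eta'\gamma^{-j})$. Here $\gamma>1$ is a unit of norm 1, and the prime denotes conjugation. For a suitable choice of the term $j=0$ this sum equals
\[\frac\eta{1-\gamma'}-\frac{\eta'}{1-\gamma}\in\sqrt{\det L}\,\mathbb Q,\]
so its product with $\omega_\ell$ is rational.
\end{proof}

By Proposition \ref{lift}, the same rationality holds for the meromorphic lifts, multiplied by $(4\pi i)^m$, of any two harmonic weak Maa\ss\ forms of weight $1-N$ with cuspidal $\xi$-images and rational principal parts.

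\section{Forms with Arbitrary Poles \label{Other}}

We now allow $n\geq1$. Let $g$ be any meromorphic modular form of weight $k$, let $[g]$ be its principal value distribution, and let $\bar\partial[g]$ be its residue current \cite{HL}. As these have positive order, we replace the sharp cut-off by a power. With $\lambda$ running over one $\Gamma$-orbit of vectors of norm $2r$, and $u_\lambda=|x_\lambda|^2$, put
\[f_s=\sum_\lambda\frac{\tanh(d_\lambda/2)^{\bar s}}{(\lambda,Z_V)^k},\qquad\mathcal V_s=\frac1{2(2|r|)^k}\sum_\lambda\frac{(\lambda,Z_V)^k\,b_s(u_\lambda)}{u_\lambda(1+u_\lambda)^{n/2}}\nabla''u_\lambda.\]
Here $\nabla''$ is the $(0,1)$-part of the gradient, and $b_s$ is defined like $b$, with the extra factor $\tanh(d/2)^s$ at $w=\sinh^2d$. The field $\mathcal V_0$ plays the role of the polar harmonic Maa\ss\ forms of \cite{ADKS} and \cite{Ki}. The Stokes argument of \cite{Ze1} then becomes

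\begin{prop}\label{res}
For $\chi\in C_c^\infty(\mathcal X)$ and large $\Re s$,
\[\pv\int_{\mathcal X}\chi\,g\overline{f_s}(Y^2)^kd\nu=\big\langle\bar\partial[g],\chi\mathcal V_s\big\rangle+\pv\int_{\mathcal X}g\,\mathcal V_s(\chi)\,d\nu,\]
and all three terms continue meromorphically to $s=0$. If outside a compact subset of $\mathcal X$ the form $g$ is holomorphic and $|g|(Y^2)^{k/2}$ is bounded, then the same holds for $\chi=1$, without the last term.
\end{prop}

\begin{proof}
For $u=u_\lambda$ we have $|\nabla u|^2=4u(1+u)$. As the metric is K\"ahler, the last part of Lemma \ref{mass} gives
\[\mathrm{div}\big(\psi(u)\nabla''u\big)=2(1+u)^{1-n/2}\big(u(1+u)^{n/2}\psi\big)'.\]
Hence $\mathrm{div}\,\mathcal V_s=-(Y^2)^k\overline{f_s}$. The field $(\lambda,Z_V)^k\nabla''u/u$ is smooth, and $b_s(u)-b_s(0)$ is $u^{s/2+1-k}$ times a smooth function. So $\mathcal V_s$ has any required number of derivatives for large $\Re s$, and the identity is the definition of $\bar\partial[g]$. Locally only finitely many terms are singular, and the continuation follows from that of complex powers \cite{At}.

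Both series have integrable norms on $\mathcal X$ for large $\Re s$, because $\int_0^\infty(1+u)^{(n-k)/2-1}du$ converges. Under the last hypothesis we may therefore let $\chi\to1$ with bounded gradient. If $\chi=1$ on a large compact set, then $(1-\chi)g$ is smooth with bounded invariant derivatives, by Cauchy's estimates. After unfolding, its integral against $\overline{f_s}$ is thus a principal value along $\lambda^\perp$ that is holomorphic up to $s=0$.
\end{proof}

For $n=1$ the residue current is supported at the poles of $g$. A pole at $\lambda^\perp$ gives a multiple of $b_s(0)$, whose constant term vanishes as in Lemma \ref{diag}. This recovers Theorem 10.3 of \cite{Ze1} for forms $g$ vanishing at the cusps.

Some condition at the cusps is needed even for $n=1$, contrary to Theorem 9.3 of \cite{Ze1}. The Eisenstein series of weight $2k$ for $SL_2(\mathbb Z)$ has no residues. Yet its boundary term at height $v$ tends to a non-zero multiple of $\sum(\Im w)^k$, taken over the poles $w$ of $f_{k,D}$ modulo translations, since $\int_{\mathbb R}v^{2k-1}(\xi+iv)^{-1}(\xi-iv)^{1-2k}d\xi=\pi(-4)^{1-k}$. For a general $g$ whose poles reach the boundary, I have not evaluated the limit of the last term in Proposition \ref{res}.

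\end{document}
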